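# Private Interior Points from Sliding Windows

Claude

*Autonomous unpublished manuscript*

## Abstract

Kaplan, Ligett, Mansour, Naor and Stemmer proved that the interior point problem over an ordered domain $X$ can be solved with $(\varepsilon,\delta)$-differential privacy from $\tilde O(\varepsilon^{-1}(\log^*|X|)^{1.5}\log^{1.5}(1/\delta))$ points. We give a short proof with a two-step algorithm. It rests on one observation. Sort the data, and replace each window of $w+1$ consecutive points by its longest common prefix. Then inserting one point into the data inserts exactly one element into the resulting multiset. A second short argument improves the bound to $O(\varepsilon^{-1}\log^*|X|\log(1/\delta))$. Both algorithms succeed with probability 1.

## 1. Introduction

Let $X$ be a finite totally ordered set with $|X|\ge2$, and let $L=\log^*|X|$. An *interior point* of a dataset $S\in X^n$ is any $y\in X$ with $\min S\le y\le\max S$. Bun, Nissim, Stemmer and Vadhan [3] showed that finding one privately is equivalent to three other private tasks: properly learning thresholds, releasing threshold queries, and learning distributions in Kolmogorov distance.

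**Previous results.** For constant $\varepsilon$ and suitably small $\delta$, the problem requires $\Omega(L)$ points [3]. The same lower bound holds for improperly learning thresholds [1]. Upper bounds exponential in $L$ were given in [2, 3]. Kaplan et al. [8, Theorems 1.2 and 4.1] proved the first polynomial bounds,

$$\tilde O\big(\varepsilon^{-1}L^{2}\log(1/\delta)\big)\qquad\text{and}\qquad\tilde O\big(\varepsilon^{-1}L^{1.5}\log^{1.5}(1/\delta)\big).$$

The second is their main theorem. Cohen, Lyu, Nelson, Sarlós and Stemmer [4] simplified the algorithm and its analysis, and obtained $O(\varepsilon^{-1}L\log^2(L/(\beta\delta)))$ for failure probability $\beta$. To our knowledge, [4] has both the best previous bound and the simplest previous proof.

**Our results.** Let $0<\varepsilon\le1$ and $0<\delta\le1/2$. Our main contribution is a new proof of the main theorem of [8], in the following explicit form.

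**Theorem 1.** *There is an $(\varepsilon,\delta)$-differentially private algorithm that always returns an interior point of its input $S\in X^n$, where*
$$n=O\big(\varepsilon^{-1}L^{1.5}\sqrt{\log(1/\delta)}\,\log(L/\delta)\big).$$

The same lemmas also give an improvement on [4]. It is not needed for Theorem 1.

**Theorem 2.** *The same holds with $n=O\big(\varepsilon^{-1}L\log(1/\delta)\big)$.*

Both algorithms use $\mathrm{poly}(n,\log|X|)$ arithmetic operations.

**Why the proof is simpler.** Like [3, 4, 8], we reduce the problem on $d$-bit strings to the problem on prefix lengths $\{0,\dots,d\}$. In [3] the points are paired at random, which halves the data at each level. In [4, 8] the points are compared with a data-dependent path in a binary tree. This loses few points, but the path is unstable.

To control this instability, [8] couples random paths, finds a stopping level with the sparse vector technique, and splits the algorithm into five procedures so that composition applies. The proof in [4] keeps the path and uses a new Reorder-Slice-Compute theorem, proved by a simulation and synchronization argument.

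Our reduction is deterministic, loses few points, and preserves adjacency on every input (Lemma 3). The algorithm for Theorem 1 is therefore an ordinary composition of at most $L$ exponential mechanisms. The only outside results we use are the standard composition theorems.

**Borrowed ideas.** Recursing on lengths of common prefixes, and completing a popular prefix to a few candidate points, come from [3]. We trim extreme points as in [3, 8]. Lemma 5 is a variant of the exponential mechanism [9] in the spirit of the Choosing Mechanism [2]. Theorem 2 also uses early stopping, as in [8], and deletes a noisy number of points, as in [4, 10].

## 2. Conventions

**Privacy.** Write $Y\approx_{\eta,\gamma}Y'$, and call $Y,Y'$ *$(\eta,\gamma)$-close*, if $\Pr[Y\in E]\le e^\eta\Pr[Y'\in E]+\gamma$ for all events $E$, and likewise with $Y,Y'$ exchanged. An algorithm is $(\varepsilon,\delta)$-differentially private [5] if its outputs on any two datasets differing in one entry are $(\varepsilon,\delta)$-close. Closeness is preserved by common post-processing, and by taking mixtures with common weights.

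**Composition** [6, 7]. Suppose two processes each produce $k$ outputs in turn. Suppose that, after any history possible in either process, their rules for the next output give $(\eta,\gamma)$-close distributions. Then the two output sequences are:

- $(k\eta,\,k\gamma)$-close (*basic composition*);
- $\big(\eta\sqrt{2k\ln(1/\delta')}+k\eta(e^\eta-1),\ k\gamma+\delta'\big)$-close for every $\delta'\in(0,1)$ (*advanced composition*).

**Extensions.** Datasets are multisets. An *extension* of $S$ is a multiset $S+z$ with one more element. Two datasets differing in one entry have a common extension, and $1+e^{1/2}<3$. So it suffices to prove that the outputs on $S$ and $S+z$ are $(\varepsilon/2,\delta/3)$-close.

If we delete the minimum from both $S$ and $S+z$, the second is still an extension of the first. The same holds for the maximum. Hence trimming a fixed number of points from either end preserves extensions.

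**Strings.** Identify $X$ with an initial segment of $\{0,1\}^d$ in lexicographic order, where $d=\lceil\log_2|X|\rceil$. Interior points of data from $X$ then lie in $X$. We write:

- $x\wedge x'$ for the longest common prefix of $x$ and $x'$;
- $S[v]$ for the number of elements of $S$ that have $v$ as a prefix;
- $S_{\le y}$ and $S_{\ge y}$ for the numbers of elements of $S$ that are $\le y$ and $\ge y$;
- $\operatorname{len}P$ for the multiset of lengths of the strings in a multiset $P$.

The three *marks* of a string $v$ of length less than $d$ are the $d$-bit strings
$$v00\cdots0\ \le\ v10\cdots0\ \le\ v11\cdots1 .$$
If $v$ has length $d$, all three marks are $v$. For $x,x'\in\{0,1\}^d$, the middle mark of $x\wedge x'$ lies between $x$ and $x'$.

**Recursion depth.** Lengths in $\{0,\dots,d\}$ are written in binary with $d'=\lfloor\log_2d\rfloor+1$ bits. Our algorithms recurse from $d$ to $d'$ until $d\le2$. Let $k(d)$ be the total number of calls. Then $k(d)\le L$ for the initial $d$. To see this, put $\tau_0=1$ and $\tau_{j+1}=2^{\tau_j}$. Initially $d\le\tau_{L-1}$, and $d\le\tau_{j+1}+1$ implies $d'\le\tau_j+1$.

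## 3. Proof of Theorem 1

### 3.1 Three lemmas

Fix an integer $w\ge1$. For a multiset $T=\{x_1\le\dots\le x_N\}$ of $d$-bit strings with $N>w$, define the multiset
$$W(T)=\{\,x_i\wedge x_{i+w}\ :\ 1\le i\le N-w\,\}.$$

**Lemma 3 (windows).** *$W(T+z)$ is an extension of $W(T)$.*

*Proof.* A string $v$ is a prefix of $x_i\wedge x_{i+w}$ exactly when it is a prefix of both points. The points with prefix $v$ are consecutive in sorted order, so
$$W(T)[v]=\max\{T[v]-w,\,0\}.\tag{1}$$
Let $p$ be the longest prefix of $z$, possibly empty, with $T[p]\ge w$. Inserting $z$ raises the right side of (1) by one if $v$ is a prefix of $p$, and otherwise leaves it unchanged. So $W(T+z)$ and $W(T)+p$ have the same prefix counts. These counts determine a multiset $P$, since the multiplicity of $v$ in $P$ is $P[v]-P[v0]-P[v1]$. ∎

**Lemma 4 (lifting).** *Let $\ell$ be an interior point of $\operatorname{len}W(T)$. Then there is a string $v$ of length $\ell$ such that $T[v]>w$ and some mark of $v$ is an interior point of $T$.*

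*Proof.* Some $x_i\wedge x_{i+w}$ has length at least $\ell$. Its prefix $v$ of length $\ell$ satisfies $T[v]>w$.

If some point of $T$ lacks the prefix $v$, then the first or last mark of $v$ lies between that point and $x_i$. Otherwise every point has the prefix $v$. Some $x_j\wedge x_{j+w}$ has length at most $\ell$, so it equals $v$. The middle mark of $v$ then lies between $x_j$ and $x_{j+w}$. ∎

Let $\eta>0$ and $\gamma\in(0,1)$ be parameters, and set
$$t=1+\lceil\eta^{-1}\ln(9/\gamma)\rceil\ge2 .$$
Let $q$ be a nonnegative integer-valued function on a finite set, not identically zero. The procedure $\mathrm{Select}(q)$ returns an element $y$ **with $q(y)>0$**, chosen with probability proportional to $e^{\eta q(y)}$.

**Lemma 5 (selection).** *Suppose that $q\le q'\le q+1$, that $\max q'\ge t$, and that at most nine elements have $q(y)=0<q'(y)$. Then $\mathrm{Select}(q)\approx_{\eta,\gamma}\mathrm{Select}(q')$.*

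*Proof.* Both laws are defined because $t\ge2$. Call them $\mu$ and $\mu'$. The exceptional elements have total $\mu'$-probability $b\le9e^{\eta}/e^{\eta t}\le\gamma$. Let $\nu$ be $\mu'$ conditioned on avoiding them. In passing from $\mu$ to $\nu$, each weight grows by a factor in $[1,e^\eta]$, and so does the total weight. Thus $\mu\approx_{\eta,0}\nu$, and for every event $E$,
$$\mu'(E)\le\nu(E)+b\le e^\eta\mu(E)+\gamma,\qquad \mu(E)\le(1-b)e^\eta\nu(E)+b\le e^\eta\mu'(E)+\gamma.\qquad∎$$

### 3.2 The algorithm

Take $w=t$.

> **Algorithm $A(S)$.** The input is a multiset of at least $4t\,k(d)$ strings in $\{0,1\}^d$.
>
> 1. If $d\le2$, let $\ell=d$. Otherwise let $T$ be $S$ without its $t$ smallest and $t$ largest points, and let $\ell=A(\operatorname{len}W(T))$.
> 2. Return $\mathrm{Select}(q)$, where each mark $y$ of each string $v$ of length $\ell$ has score
> $$q(y)=\min\{S[v],\ S_{\le y},\ S_{\ge y}\}.$$

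The recursive call receives $|S|-3t\ge4t\,k(d')$ points, as required. Step 2 only needs to examine strings $v$ that are prefixes of data points.

**Correctness.** We show by induction that $\max q\ge t$ and that the output is an interior point of $S$. The first claim implies the second, since every mark with positive score is an interior point.

If $d\le2$, some string occurs at least $t$ times in $S$, and its score is at least $t$. Otherwise $\ell$ is an interior point of $\operatorname{len}W(T)$ by induction. Lemma 4 gives a string $v$ with $S[v]>t$, and a mark $y$ of $v$ that is an interior point of $T$. The trimmed points give $S_{\le y}\ge t$ and $S_{\ge y}\ge t$. So $q(y)\ge t$.

**Privacy.** Run $A$ on a dataset and on an extension of it. The inputs to all recursive calls are deterministic. Trimming, $W$ and $\operatorname{len}$ all preserve extensions, so at every depth the two inputs have the form $S$ and $S+z$.

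Fix a depth, and a value of $\ell$ that is possible there in either run. Let $q$ and $q'$ be the resulting scores for $S$ and $S+z$. Clearly $q\le q'\le q+1$. By the correctness proof, one of the two has maximum at least $t$, so $\max q'\ge t$.

Now let $y$ be a mark of $v$ with $q'(y)>0$, and suppose $v$ is not a prefix of $z$, $\min S$ or $\max S$. The interval of strings with prefix $v$ then contains a point of $S$ but neither extreme of $S$. So it lies between the extremes, and $q(y)>0$. Therefore $q(y)=0<q'(y)$ can hold only for the marks of three strings, that is, for at most nine marks. Lemma 5 gives $\mathrm{Select}(q)\approx_{\eta,\gamma}\mathrm{Select}(q')$.

The outputs of the calls, from deepest to outermost, thus form a composition of at most $L$ steps, each $(\eta,\gamma)$-close. Apply advanced composition with
$$\eta=\frac{\varepsilon}{4\sqrt{L\ln(6/\delta)}},\qquad\gamma=\frac{\delta}{6L},\qquad\delta'=\frac\delta6 .$$
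The first privacy parameter is at most $\frac{\sqrt2}{4}\varepsilon+2L\eta^2\le\varepsilon/2$, and the second is at most $\delta/3$. So $A$ is $(\varepsilon,\delta)$-differentially private, with
$$n=4tL=O\big(\varepsilon^{-1}L^{1.5}\sqrt{\log(1/\delta)}\,\log(L/\delta)\big).$$
This proves Theorem 1. ∎

Basic composition with $\eta=\varepsilon/(2L)$ gives instead $n=O(\varepsilon^{-1}L^2\log(L/\delta))$, which is the other bound of [8].

## 4. Proof of Theorem 2

We now avoid composing over the levels of the recursion. We arrange that an inserted point can affect the tests made at a level, or be passed to the next level, but not both.

### 4.1 Tools

Keep $t$ as in Section 3.1, and set $m=2t$ and $w=3m$.

**Noisy tests.** Let $R\in\{1,\dots,m\}$ have $\Pr[R=i]\propto e^{\eta\min\{i,\,m+1-i\}}$. Consecutive probabilities are within a factor $e^\eta$, and each endpoint has probability at most $e^{\eta(1-t)}\le\gamma$. Hence $R\approx_{\eta,\gamma}R+1$.

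The procedure $\mathrm{Test}(c)$ draws a fresh $R$ and *passes* if $c\ge R$. It always fails for $c=0$ and always passes for $c\ge m$. By post-processing, $\mathrm{Test}(c)\approx_{\eta,\gamma}\mathrm{Test}(c+1)$.

**Frequent elements.** Let $\mathrm{Pick}(P)$ be $\mathrm{Select}$ with the multiplicities in $P$ as scores. It always returns an element of $P$. By Lemma 5,
$$\mathrm{Pick}(P)\approx_{\eta,\gamma}\mathrm{Pick}(P+p)\quad\text{if some element occurs at least $t$ times in }P+p.\tag{2}$$

**Capping.** To *cap* a multiset is to reduce every multiplicity above $m$ to $m$. The *excess* of the multiset is the number of elements this removes.

**Lemma 6.** *If $W(T)$ has excess at most $m$, then at most one string $v$ of each length has $T[v]\ge w$.*

*Proof.* Suppose there are two, and let $u$ be their longest common prefix. Then $T[u0]\ge w$ and $T[u1]\ge w$. By (1), the multiplicity of $u$ in $W(T)$ is
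$$(T[u]-w)-(T[u0]-w)-(T[u1]-w)=w=3m.$$
So the excess is at least $2m$, a contradiction. ∎

### 4.2 The algorithm

> **Algorithm $B(S)$.** The input is a multiset of at least $6m\,k(d)$ strings in $\{0,1\}^d$. If $d\le2$, return $\mathrm{Pick}(S)$. Otherwise:
>
> 1. Draw $R$, and let $T$ be $S$ without its $m+R$ smallest points.
> 2. Let $P=W(T)$, let $Q$ be $P$ capped, and let $c=|P|-|Q|$. If $\mathrm{Test}(c)$ passes, return the middle mark of $\mathrm{Pick}(P)$.
> 3. Let $\ell=B(\operatorname{len}Q)$. Let $v$ be the unique string of length $\ell$ with $T[v]\ge w$.
> 4. Let $y_1\le y_2\le y_3$ be the marks of $v$. Run $\mathrm{Test}(S_{\le y_1})$ and $\mathrm{Test}(S_{\le y_2})$. Return the first mark whose test passes, or $y_3$ if neither does.

**Correctness.** We use induction, and the base case is clear. An output in Step 2 lies between two points of $T$.

If Step 3 is reached, then $c<m$. So $|Q|\ge|S|-2m-w-m=|S|-6m$, and the recursive call is valid. Its output $\ell$ is an interior point of $\operatorname{len}Q$, hence of $\operatorname{len}P$. By Lemmas 4 and 6, the string $v$ exists, is unique, and has a mark $y_j$ that is an interior point of $T$.

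Since $S_{\le y_j}\ge m$, Step 4 returns some $y_i$ with $i\le j$, so $y_i\le\max S$. Either $i=j$ or the test of $y_i$ passed. In both cases $S_{\le y_i}>0$, so $y_i\ge\min S$.

**Privacy.** We prove by induction on $k(d)$ that
$$B(S)\approx_{3\eta,3\gamma}B(S')\qquad\text{for }S'=S+z .$$
For $d\le2$ this follows from (2). For $d>2$, let $x_m$ be the $m$-th smallest point of $S$. Primes denote objects in the run on $S'$.

*Case 1: $z<x_m$.* Deleting the $m+r$ smallest points of $S$ leaves the same multiset as deleting the $m+r+1$ smallest points of $S'$. Since $R\approx_{\eta,\gamma}R+1$, we get $T\approx_{\eta,\gamma}T'$. Steps 2 and 3, including the entire recursion, are post-processing of $T$. Given $v$, Step 4 runs two tests, each on a count that differs by at most one between $S$ and $S'$. Basic composition gives $(3\eta,3\gamma)$-closeness.

*Case 2: $z\ge x_m$.* It suffices to compare the runs with the same fixed value of $R$ in Step 1. Then $T'$ is an extension of $T$. By Lemma 3, $P'=P+p$ for some $p$, and so $c'\in\{c,c+1\}$. We need two observations.

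(a) *If either run can stop in Step 2, the two rules for the output there are $(\eta,\gamma)$-close.* Indeed, then $c'\ge1$, so some element occurs more than $m$ times in $P'$, and (2) applies.

(b) *If either run can reach Step 3, both runs compute their output from $\ell$ by the same randomized rule.* Indeed, then $c<m$ and $c'\le m$, so Lemma 6 applies to $T'$. Since $T[v]\le T'[v]$, in both runs $v$ is the unique string of length $\ell$ with $T'[v]\ge w$. The tests in Step 4 also have the same law in both runs. For $y<z$ the counts $S_{\le y}$ and $S'_{\le y}$ are equal, and for $y\ge z$ both are at least $m$.

There are now two possibilities.

- **$c'=c$ and $Q'=Q+p$.** The test in Step 2 has the same law in both runs. If it passes, the outputs are $(\eta,\gamma)$-close by (a). If it fails, they are $(3\eta,3\gamma)$-close by induction and (b). So the two mixtures are $(3\eta,3\gamma)$-close.
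- **$c'=c+1$ and $Q'=Q$.** The outcomes of the test in Step 2 are $(\eta,\gamma)$-close. After a pass, the continuations are $(\eta,\gamma)$-close by (a). After a failure, they are identical by (b). Basic composition gives $(2\eta,2\gamma)$-closeness.

This completes the induction. With $\eta=\varepsilon/6$ and $\gamma=\delta/9$, the algorithm $B$ is $(\varepsilon,\delta)$-differentially private, with
$$n=6mL=12L\Big(1+\big\lceil6\varepsilon^{-1}\ln(81/\delta)\big\rceil\Big).$$
This proves Theorem 2. ∎

The induction does not use $\varepsilon\le1$. For arbitrary $\varepsilon>0$, taking $\eta=\varepsilon/6$ and $\gamma=\delta/(3+3e^{\varepsilon/2})$ gives $n=O\big(L(1+\varepsilon^{-1}\log(1/\delta))\big)$.
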